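\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mi}{\mathit}

\begin{document}

\title[Undecidability of Affine Geometries by Counting on Chords]{Undecidability
of Affine Geometries\\ by Counting Points on Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Tarski's approach to geometry, affine space is the structure $(\R^n,\beta)$,
where $\beta$ is the betweenness relation. Kuusisto, Meyers and Virtema (2013)
disproved a conjecture of Aiello and van Benthem by showing that, for
$n\geq 2$, the expansions of $(\R^n,\beta)$ by one unary predicate have a
$\Pi^1_1$-hard first-order theory. We give a short proof that constructs neither
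a grid of points nor coordinates. A cell of a tiling is a segment joining two
sides of a triangle, and its tile is the number of marked points on that
segment. The same formula yields their undecidability results for subsets
$T\subseteq\R^n$ and for finite predicates. We also raise their lower bound from
$\Sigma^0_1$ to $\Pi^1_1$ for every $T$ that extends linearly in $\mathrm{2D}$.
\end{abstract}

\maketitle

\section{Introduction}

Elementary geometry is a standard example of a decidable theory, and it is
natural to ask how much can be added to it before decidability is lost. In
Tarski's formalization, the affine part of geometry is carried by one relation
$\beta(u,v,w)$, which says that $v$ lies on the segment from $u$ to $w$. The
first-order theory of $(\R^n,\beta)$ is decidable \cite{Tarski51}. Aiello and
van Benthem \cite{AvB} conjectured that the theory of the plane stays decidable
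when unary predicates for arbitrary regions are added.

Kuusisto, Meyers and Virtema showed that it does not, first with several
predicates \cite{KMV12} and then with one \cite{KMV13}. For $T\subseteq\R^n$,
write $E(T)$ for the class of all structures $(T,\beta,P)$ with $P\subseteq T$,
and $F(T)$ for the subclass in which $P$ is finite. The main theorem of
\cite{KMV13} states that the first-order theory of $E(\R^n)$ is $\Pi^1_1$-hard
for all $n\geq 2$. That article also treats sets $T$ that \emph{extend linearly
in $\mathrm{2D}$}, such as $\Q^2$ and $[0,1]^3$. For these it shows that the
theory of $E(T)$ is $\Sigma^0_1$-hard and the theory of $F(T)$ is
$\Pi^0_1$-hard.

In this article we give simpler proofs of all three results, starting from the
same tiling problems. The argument of \cite{KMV13} axiomatizes
``$\omega$-like'' sequences on two sides of a triangle and draws two pencils of
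lines through them. It then defines the intersection points, their horizontal,
vertical and diagonal successors, and finally a labelled grid. We keep the two
sequences $(x_i)$ and $(y_j)$, but we let the \emph{segment from $x_i$ to $y_j$}
be the cell $(i,j)$. To reach a neighbouring cell, one moves an endpoint, so no
intersection points are needed. Nor do we have to axiomatize the intended
configurations: one short formula yields a tiling in every one of its models,
even a degenerate one.

We then strengthen the result on general sets. The theory of $E(T)$ is
$\Pi^1_1$-hard for \emph{every} $T$ that extends linearly in $\mathrm{2D}$. This
bound is exact for the rational plane.

Several ingredients come from earlier work. The two sequences, the coding of a
tile by a number of collinear points, and the use of the completeness of $\R$ to
rule out an unwanted limit are taken from \cite{KMV13}. Representing cells by
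pairs of elements of a successor structure goes back to the work of Kahr, Moore
and Wang on the $\forall\exists\forall$ prefix class \cite{KMW}. Recording a
binary relation by objects placed on segments is familiar from obstacle
representations of graphs \cite{AKL}. The zigzag used for the stronger result is
the classical way of stepping along a line by two perspectivities.

For $T=\R^n$ there is also a well-known route through arithmetic. One defines
parallelism, then addition and multiplication on a line (see \cite{Makowsky}),
singles out the integers with the predicate, and appeals to the arithmetical
normal form of $\Pi^1_1$ sets. For related uses of arithmetic, see Tarski
\cite{Tarski59} on finite sets of points and Davis \cite{Davis} on regions. Our
proof of the main theorem needs none of these constructions. It rests on the
facts that two lines share at most one point and that a bounded monotone
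sequence converges.

Section~\ref{sec:prelim} fixes notation and states the results on tilings, which
are the only results that we import. Section~\ref{sec:main} proves the main
theorem (Theorem~\ref{thm:main}) and then its extension to general sets.
Section~\ref{sec:finite} deals with finite predicates.

\section{Preliminaries}\label{sec:prelim}

\subsection{Betweenness structures}

For $u,w\in\R^n$, let $[u,w]$ be the closed segment between $u$ and $w$, and let
$(u,w)=[u,w]\setminus\{u,w\}$. Thus $\beta(u,v,w)$ means $v\in[u,w]$, and
\[
\beta^*(u,v,w)\ :=\ \beta(u,v,w)\wedge v\neq u\wedge v\neq w
\]
means $v\in(u,w)$. The restriction of $\beta$ to a set $T\subseteq\R^n$ is also
written $\beta$. The following is the definition from \cite{KMV13}, with its
auxiliary notions unfolded.

\begin{defi}\label{def:2D}
A set $T\subseteq\R^n$ \emph{extends linearly in $\mathrm{2D}$} if there are a
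set $S\subseteq\R^n$ contained in a plane but not in a line, a point $o\in S$,
and an open ball $B$ around $o$, such that
\begin{enumerate}
\item $S\cap B\subseteq T$,
\item $S\cap L$ is dense in $L$ for each line $L$ through two points of $S$, and
\item if two distinct such lines meet, then their common point is in $S$.
\end{enumerate}
\end{defi}

For $n\geq2$, the set $\R^n$ has this property: take $S$ to be a plane.

Our reductions produce first-order $\{\beta,P\}$-formulae $\varphi$ with free
variables $o,a,b$. A \emph{model of $\varphi$ in $T$} consists of a set
$P\subseteq T$ and points $o,a,b\in T$ that satisfy $\varphi$ in $(T,\beta,P)$.
The sentence $\neg\exists o\exists a\exists b\,\varphi$ belongs to the theory of
$E(T)$ iff $\varphi$ has no model in $T$. It belongs to the theory of $F(T)$ iff
$\varphi$ has no model in $T$ with $P$ finite. Hardness refers to many-one
reductions.

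\subsection{Tiling problems}

A \emph{tile set} $D$ is a finite nonempty list of squares with coloured edges,
which we number $1,\dots,k$. Let $M_D$ be the set of triples $(r,s,t)$ of tiles
such that the right colour of $r$ is the left colour of $s$, and the top colour
of $r$ is the bottom colour of $t$. A \emph{$D$-tiling} is a function
$f:\N^2\to\{1,\dots,k\}$ with
\[
\bigl(f(i,j),\,f(i+1,j),\,f(i,j+1)\bigr)\in M_D\qquad\text{for all }i,j\in\N.
\]
It is \emph{recurrent} if $f(0,j)=1$ for infinitely many $j$. It is
\emph{periodic} if there are $p,q\geq1$ with $f(i+p,j)=f(i,j)=f(i,j+q)$ for all
$i,j$; such a tiling amounts to a tiling of the $p\times q$ torus.

\begin{thm}\label{thm:tilings}
The set of tile sets $D$ that admit
\begin{enumerate}
\item a tiling is $\Pi^0_1$-complete \textup{(Berger \cite{Berger})};
\item a recurrent tiling is $\Sigma^1_1$-complete \textup{(Harel \cite{Harel})};
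\item a periodic tiling is $\Sigma^0_1$-complete
\textup{(Gurevich and Koryakov \cite{GK})}.
\end{enumerate}
\end{thm}

\section{Undecidable theories of betweenness structures with one unary
predicate}\label{sec:main}

We first store an arbitrary array of numbers on segments of a triangle. We then
express that the array is a tiling, and finally that the tiling is recurrent.

\subsection{Sequences and chords}

\begin{defi}
A \emph{chord system} in $T\subseteq\R^n$ consists of non-collinear points
$o,a,b\in T$ and two sequences $(x_i)_{i\in\N}$, $(y_j)_{j\in\N}$ in $T$, both
converging to $o$, such that
\[
x_0=a,\qquad y_0=b,\qquad x_{i+1}\in(o,x_i),\qquad y_{j+1}\in(o,y_j),
\]
and $T\cap(x_i,y_j)$ is dense in $(x_i,y_j)$ for all $i,j$. The segments
$(x_i,y_j)$ are its \emph{chords}.
\end{defi}

The chords avoid the sides $[o,a]$ and $[o,b]$, and different chords lie on
different lines; see Figure~\ref{fig:chords}.

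If $T$ extends linearly in $\mathrm{2D}$, then it has a chord system. Indeed,
let $S,o,B$ be as in Definition~\ref{def:2D}. As $S$ is not contained in a line,
condition (2) lets us choose $a,b\in S\cap B$ not collinear with $o$, and then
choose both sequences inside $S$. The triangle $oab$ lies in $B$, so by (1) and
(2) every such choice is a chord system in $T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(7cm,0cm)},y={(1.8cm,3.4cm)}]
\foreach \s in {1,0.62,0.38,0.23}
  \foreach \t in {1,0.62,0.38,0.23}
    \draw[gray!55] (\s,0)--(0,\t);
\draw (1,0)--(0,0)--(0,1);
\draw[thick] (1,0)--(0,0.62);
\foreach \s in {1,0.62,0.38,0.23}{
  \fill (\s,0) circle (1.7pt);
  \fill (0,\s) circle (1.7pt);}
\fill (0.8,0.124) circle (1.7pt);
\fill (0.7,0.186) circle (1.7pt);
\fill (0.6,0.248) circle (1.7pt);
\node[below left] at (0,0) {$o$};
\node[below] at (1,0) {$x_0=a$};
\node[below] at (0.62,0) {$x_1$};
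\node[below] at (0.38,0) {$x_2$};
\node[below] at (0.23,0) {$x_3$};
\node[left] at (0,1) {$y_0=b$};
\node[left] at (0,0.62) {$y_1$};
\node[left] at (0,0.38) {$y_2$};
\node[left] at (0,0.23) {$y_3$};
\end{tikzpicture}
\caption{Part of a chord system. The three marks on the thick chord record that
cell $(0,1)$ carries tile $3$. Marks on the other chords are not drawn.}
\label{fig:chords}
\end{figure}

\begin{lem}\label{lem:marks}
Given a chord system in $T$ and a function $f:\N^2\to\N$, there is a set
$Q\subseteq T$, contained in the union of the chords, such that
$|Q\cap(x_i,y_j)|=f(i,j)$ for all $i,j$.
\end{lem}

\begin{proof}
It suffices to find, on each chord, infinitely many points of $T$ that lie on no
other chord. For $T=\R^n$ this is clear, since each of the countably many other
chords excludes at most one point.

For general $T$, let $I$ be the closed middle third of the chord, and let
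$\delta>0$ be its distance from $[o,a]\cup[o,b]$. Every point of a chord
$(x_l,y_m)$ is within $\|x_l-o\|$ of $[o,b]$ and within $\|y_m-o\|$ of $[o,a]$.
So that chord can meet $I$ only if both numbers are at least $\delta$, which
happens for finitely many pairs $l,m$. Hence only finitely many points of the
infinite set $T\cap I$ are excluded.
\end{proof}

\subsection{Tilings and recurrent tilings on chords}

For $r\in\N$, define
\begin{align*}
C_r(u,v)\ &:=\ \exists^{=r}z\,\bigl(Pz\wedge\beta^*(u,z,v)\bigr),\\
\mi{next}(u,v)\ &:=\ Pv\wedge\beta^*(o,v,u)\wedge C_0(v,u),
\end{align*}
where $\exists^{=r}$ abbreviates ``there are exactly $r$''. The second formula
says that $v$ is the point of $P\cap(o,u)$ nearest to $u$, so for each $u$ it
holds of at most one $v$. For a tile set $D$, define
\begin{align*}
\varphi_D\ :=\ &Pa\wedge Pb\wedge\forall x\forall y\,
\Bigl(Px\wedge\beta(o,x,a)\wedge Py\wedge\beta(o,y,b)\ \rightarrow\\
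&\quad\exists x'\exists y'\,\Bigl(\mi{next}(x,x')\wedge\mi{next}(y,y')\\
&\qquad\quad\wedge\bigvee_{(r,s,t)\in M_D}
\bigl(C_r(x,y)\wedge C_s(x',y)\wedge C_t(x,y')\bigr)\Bigr)\Bigr).
\end{align*}
This formula is computable from $D$.

\begin{lem}\label{lem:models}
Let $T\subseteq\R^n$ and let $D$ be a tile set.
\begin{enumerate}
\item Each model of $\varphi_D$ in $T$ has unique sequences $(x_i)$, $(y_j)$
with $x_0=a$, $y_0=b$, $\mi{next}(x_i,x_{i+1})$ and $\mi{next}(y_j,y_{j+1})$.
The function $f(i,j):=|P\cap(x_i,y_j)|$ is a $D$-tiling.
\item For each chord system in $T$ and each $D$-tiling $f$, some model of
$\varphi_D$ in $T$ has the points $o,a,b$ and the sequences of that system, and
has $f$ as its tiling.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Taking $y=b$ in $\varphi_D$, we see that each point of $P\cap[o,a]$ has a
next point, which is again in $P\cap[o,a]$. Starting from $a$, this gives
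$(x_i)$. The sequence $(y_j)$ is obtained symmetrically. Now take $x=x_i$ and
$y=y_j$. The witnesses $x',y'$ must be $x_{i+1},y_{j+1}$, so
$(f(i,j),f(i+1,j),f(i,j+1))\in M_D$.

(2) Take $Q$ from Lemma~\ref{lem:marks}, and let $P$ consist of $Q$ and all the
points $x_i$ and $y_j$. Then $P$ meets $[o,a]$ exactly in the $x_i$, meets
$[o,b]$ exactly in the $y_j$, and has $f(i,j)$ points on $(x_i,y_j)$. So
$\varphi_D$ holds, with witnesses $x_{i+1},y_{j+1}$ for $x_i,y_j$.
\end{proof}

\begin{thm}[\cite{KMV13}]\label{thm:sigma}
If $T\subseteq\R^n$ extends linearly in $\mathrm{2D}$, then the first-order
theory of $E(T)$ is $\Sigma^0_1$-hard.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:models}, $\varphi_D$ has a model in $T$ iff there is a
$D$-tiling. Apply Theorem~\ref{thm:tilings}(1).
\end{proof}

Two more conjuncts give the main theorem.

\begin{thm}[\cite{KMV13}]\label{thm:main}
For every $n\geq2$, the first-order theory of $E(\R^n)$ is $\Pi^1_1$-hard.
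\end{thm}

\begin{proof}
Define
\begin{align*}
\mi{gap}\ &:=\ \forall z\,\bigl(\beta^*(o,z,b)\rightarrow
\exists w\,(\beta^*(z,w,b)\wedge C_0(z,w))\bigr),\\
\mi{rec}\ &:=\ \forall z\,\bigl(\beta^*(o,z,b)\rightarrow
\exists y\,(\beta^*(o,y,z)\wedge Py\wedge C_1(a,y))\bigr).
\end{align*}
Consider a model of $\varphi_D$ in $\R^n$, with its sequence $(y_j)$ and its
tiling $f$. The points $y_j$ move strictly monotonically along $[o,b]$ towards
$o$, so they converge.

\smallskip\noindent
(a) \emph{The formula $\mi{gap}$ holds iff $y_j\to o$.} If the limit $z$ is not
$o$, then $z\in(o,b)$, and each segment $(z,w)$ with $w\in(z,b)$ contains some
$y_j$. So $\mi{gap}$ fails. If the limit is $o$, then each $z\in(o,b)$ lies in
$\{y_{j+1}\}\cup(y_{j+1},y_j)$ for some $j$, and any $w\in(z,y_j)$ is a witness.

\smallskip\noindent
(b) \emph{If $y_j\to o$, then $\mi{rec}$ holds iff $f$ is recurrent.} In this
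case $P\cap(o,b)=\{y_1,y_2,\dots\}$. So $\mi{rec}$ says that $C_1(a,y_j)$, that
is, $f(0,j)=1$, holds for arbitrarily large $j$.

\smallskip
Thus the tiling of any model of $\varphi_D\wedge\mi{gap}\wedge\mi{rec}$ in
$\R^n$ is recurrent. Conversely, by Lemma~\ref{lem:models}(2), a recurrent
$D$-tiling is the tiling of a model of $\varphi_D$ with $y_j\to o$, and this
model satisfies $\mi{gap}$ and $\mi{rec}$. Apply Theorem~\ref{thm:tilings}(2).
\end{proof}

A sentence $\psi$ holds throughout $E(\R^n)$ iff
$(\R^n,\beta)\models\forall P\,\psi$. So we recover the answer to the question
of Aiello and van Benthem.

\begin{cor}[\cite{KMV13}]
No structure $(\R^n,\beta)$ with $n\geq2$ has an arithmetical monadic
$\Pi^1_1$-theory.
\end{cor}

\subsection{Recurrent tilings in sets that extend linearly in $\mathrm{2D}$}

Claim (b) above is valid in every $T$. Claim (a) is not, because the limit of
the $y_j$ may be missing from $T$. We can instead force the limit to be $o$ by a
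zigzag.

\begin{lem}\label{lem:zigzag}
Let $o,a,b\in\R^n$ be non-collinear, and let $c\in(o,a)$ and $e\in(a,b)$.
Suppose that $y_0=b$ and that, for every $j$,
\begin{equation}\label{eq:zigzag}
y_{j+1}\in(o,y_j)\qquad\text{and}\qquad
z_j\in[o,e]\cap[y_j,c]\cap[y_{j+1},a].\tag{$*$}
\end{equation}
Then $y_j\to o$.
\end{lem}

\begin{proof}
In $\R^n$, let $y$ be the limit of $(y_j)$, and let $z$ be the limit of a
convergent subsequence of $(z_j)$. Then $z\in[o,e]\cap[y,c]\cap[y,a]$. Suppose
$y\neq o$. Then $y,c,a$ are not collinear, so $[y,c]\cap[y,a]=\{y\}$. Hence
$y=z\in[o,b]\cap[o,e]=\{o\}$, a contradiction.
\end{proof}

\begin{thm}\label{thm:general}
If $T\subseteq\R^n$ extends linearly in $\mathrm{2D}$, then the first-order
theory of $E(T)$ is $\Pi^1_1$-hard.
\end{thm}

\begin{proof}
Define
\begin{align*}
\mi{zig}\ :=\ &\neg\beta(o,a,b)\wedge\neg\beta(a,b,o)\wedge\neg\beta(b,o,a)
\wedge\exists c\exists e\,\Bigl(\beta^*(o,c,a)\wedge\beta^*(a,e,b)\\
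&\quad\wedge\forall y\forall y'\,\bigl(Py\wedge\beta(o,y,b)\wedge\mi{next}(y,y')
\ \rightarrow\\
&\qquad\qquad\exists z\,(\beta(o,z,e)\wedge\beta(y,z,c)\wedge\beta(y',z,a))
\bigr)\Bigr).
\end{align*}
In a model of $\varphi_D\wedge\mi{zig}\wedge\mi{rec}$ in $T$, we have
$y_j\to o$ by Lemma~\ref{lem:zigzag}. So its tiling is recurrent by (b).

Conversely, let $f$ be a recurrent $D$-tiling. Choose $S,o,a,b$ and $(x_i)$ as
in the construction of a chord system, and choose $c\in S\cap(o,a)$ and
$e\in S\cap(a,b)$. Put $y_0=b$, and suppose that
$y_j\in S\cap[o,b]\setminus\{o\}$ has been defined. In the plane of the
triangle, the line $oe$ separates $y_j$ from $c$, so it crosses $(y_j,c)$ at a
point $z_j$. This point is interior to the triangle $oay_j$. Therefore
$z_j\in[o,e]$, and the ray from $a$ through $z_j$ goes on to meet $(o,y_j)$ at a
point $y_{j+1}$. By Definition~\ref{def:2D}(3), first $z_j$ and then $y_{j+1}$
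belong to $S$. Both lie in the triangle $oab$, so they belong to $T$.

Now \eqref{eq:zigzag} holds, so $y_j\to o$ and we have a chord system. The model
that Lemma~\ref{lem:models}(2) gives for this system and $f$ satisfies
$\mi{zig}$ by construction and $\mi{rec}$ by (b). Apply
Theorem~\ref{thm:tilings}(2).
\end{proof}

If $(T,\beta)$ is isomorphic to a computable structure, then ``$\psi$ holds for
all $P\subseteq T$'' is a $\Pi^1_1$ condition on $\psi$. In particular, the
theory of $E(\Q^n)$ is $\Pi^1_1$-complete for every $n\geq2$.

\section{Undecidable theories of betweenness structures with one finite
predicate}\label{sec:finite}

For a finite predicate, we let each sequence return to its starting point when
it runs out of points. Let $\varphi^{\mi{fin}}_D$ be obtained from $\varphi_D$
by replacing $\mi{next}(x,x')$ and $\mi{next}(y,y')$, respectively, with
\[
\mi{next}(x,x')\vee\bigl(C_0(o,x)\wedge x'=a\bigr)
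\qquad\text{and}\qquad
\mi{next}(y,y')\vee\bigl(C_0(o,y)\wedge y'=b\bigr).
\]

\begin{thm}[\cite{KMV13}]\label{thm:finite}
If $T\subseteq\R^n$ extends linearly in $\mathrm{2D}$, then the first-order
theory of $F(T)$ is $\Pi^0_1$-hard.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:tilings}(3), it suffices to show that
$\varphi^{\mi{fin}}_D$ has a model in $T$ with $P$ finite iff there is a
periodic $D$-tiling.

Take such a model. In each new formula the two disjuncts exclude each other, so
$x'$ is still determined by $x$, and $y'$ by $y$. As in
Lemma~\ref{lem:models}(1), we obtain maps of $P\cap[o,a]$ and $P\cap[o,b]$ into
themselves, and the orbits $(x_i)$ of $a$ and $(y_j)$ of $b$ give a $D$-tiling
$f(i,j)=|P\cap(x_i,y_j)|$. Since $P$ is finite, both orbits are periodic from
some index $m$ on. Then $(i,j)\mapsto f(i+m,j+m)$ is a periodic $D$-tiling.

Conversely, let $f$ be a $D$-tiling with periods $p,q$. Take a chord system in
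$T$, and apply Lemma~\ref{lem:marks} to the function that equals $f(i,j)$ when
$i<p$ and $j<q$, and is $0$ elsewhere. The resulting set $Q$ is finite. Put
\[
P=Q\cup\{x_0,\dots,x_{p-1}\}\cup\{y_0,\dots,y_{q-1}\}.
\]
Then $\varphi^{\mi{fin}}_D$ holds, with witnesses $x_{(i+1)\bmod p}$ and
$y_{(j+1)\bmod q}$ for $x_i$ and $y_j$.
\end{proof}

\section{Conclusions}

Taking chords as cells reduces the three undecidability theorems of \cite{KMV13}
to one formula and one lemma on placing points. The proofs of
Theorems~\ref{thm:sigma} and~\ref{thm:finite} apply to every set that has a
chord system, so they do not need closure under intersections of lines, which is
condition (3) of Definition~\ref{def:2D}. With that condition,
Theorem~\ref{thm:general} shows that $\Pi^1_1$-hardness does not depend on the
completeness of the underlying space. We leave open whether a chord system alone
is enough for $\Pi^1_1$-hardness.

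\end{document}
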